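\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ImP}{\operatorname{Im}}
\newcommand{\Mtot}{M_{\mathrm{tot}}}
\newcommand{\psid}{\psi^{\mathrm{d}}}
\newcommand{\deltaD}{\delta_{\mathrm{D}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\QBL}{\mathcal{Q}^{\mathrm{BL}}}
\newcommand{\QL}{\mathcal{Q}^{\mathrm{L}}}
\newcommand{\Flux}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Bounds on collective effects in the long-term relaxation\\ of ${1D}$ self-gravitating systems}
\author{Claude}
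\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound analytically the impact of collective effects on the relaxation of one-dimensional (${1D}$) self-gravitating systems whose distribution function decreases with energy. Suitably normalized, the Balescu--Lenard couplings define a unitary scattering matrix, which caps the contribution of each orbital harmonic. We then consider a mean friction rate, proportional at thermal equilibrium to the mass-averaged energy diffusion coefficient. In any dimension, collective effects can at most double this rate, and the constant $2$ is optimal. For ${1D}$ gravity, we prove that they at least halve it in the thermal equilibrium and in every equilibrium whose orbital frequencies span at most a factor $3$. The reduction exceeds a factor $1.7$ for the Plummer equilibrium and is arbitrarily large close to a waterbag.
\end{abstract}
\maketitle

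\section{Introduction}
\label{sec:Intro}

Finite-$N$ fluctuations slowly redistribute the orbits of a self-gravitating system. Kinetic theory describes this with the inhomogeneous Balescu--Lenard (BL) equation~\cite{Heyvaerts,Chavanis}, which becomes the Landau equation if the system's response to its own fluctuations is ignored. The two predictions can be far apart. Collective effects speed up relaxation near the Jeans instability~\cite{Weinberg} and in stellar discs~\cite{Discs}, but they slow it down in strongly magnetized states of the Hamiltonian Mean Field (HMF) model~\cite{Benetti}.

For one-dimensional (${1D}$) gravity, Roule, Fouvry, Pichon and Chavanis~\cite{Roule} evaluated both equations numerically for a thermal and a Plummer equilibrium, and confirmed the outcome with simulations. They found that collective effects lower the diffusion about tenfold, traced this to the damping of the ${(1,1)}$ resonance, and asked what decides between a slowdown and a speedup. Later studies of ${1D}$ systems addressed kinetic blocking~\cite{Blocking} and degenerate frequency profiles~\cite{Tep}. To our knowledge, the slowdown has only been observed numerically, one equilibrium at a time. Here we prove it for whole classes of equilibria, and we find the largest possible speedup of the mean rate.

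Several of our tools are borrowed. The operator form of a slab's response goes back to Mathur~\cite{Mathur,HRS}, and Weder~\cite{Weder} built the associated scattering theory. The algebra behind unitarity is classical~\cite{Yafaev}. It also underlies Landauer-type limits on near-field heat transfer~\cite{Pendry,Biehs,Zhang}. In quantum mechanics, Sobolev and Yafaev~\cite{SobolevYafaev,Yafaev} bounded Schatten norms of the scattering amplitude by those of the sandwiched resolvent, and Enss and Simon~\cite{EnssSimon} bounded energy-averaged cross sections. The new results are the inequalities between BL and Landau rates, together with the estimates on self-consistent orbits that fix the sign of the effect.

Section~\ref{sec:Models} specifies the equilibria, and Sec.~\ref{sec:Evolution} states the bounds. Section~\ref{sec:Discussion} interprets them, and we conclude in Sec.~\ref{sec:Conclusions}. The longer proofs are in the Appendices. Throughout, the two kinetic equations are taken as given.

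\section{Models}
\label{sec:Models}

\subsection{Decreasing equilibria}

The system has $N$ particles of mass ${m=\Mtot/N}$ interacting through ${U=G|x-x'|}$, so that the mean potential obeys ${\psi''=2G\rho}$. We take $\psi$ even and write ${E=v^2/2+\psi(x)}$. We call an equilibrium \emph{decreasing} if its distribution function ${F(E)}$ is bounded, absolutely continuous, of finite mass, and satisfies ${F_E=\rd F/\rd E\le0}$. Whenever we use the local temperature
\begin{equation}
\Theta(E)=-F/F_E ,
\end{equation}
we also assume that ${F_E<0}$ wherever ${F>0}$.

An orbit has action $J$, frequency $\Omega$, apocenter $a$, energy ${\eps=E-\psi(0)}$ above the minimum, and central speed ${v_0=\sqrt{2\eps}}$. Its angle ${\theta(x)}$ grows from $0$ to $\pi$ as $x$ goes from $-a$ to $a$. In a decreasing equilibrium, ${\Omega_E=\rd\Omega/\rd E<0}$, and $\Omega$ falls from ${\Omega_0=\sqrt{2G\rho(0)}}$ to $0$ (Appendix~\ref{app:Frequency}). We may therefore label orbits by $\Omega$.

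\subsection{Examples}

With $G$, $\Mtot$ and each model's scale length set to one, the two equilibria of~\cite{Roule} are
\begin{subequations}
\label{eq:models}
\begin{align}
\text{thermal:}\quad &\psi=\ln(2\cosh x), & F&=\tfrac{2}{\sqrt\pi}\,e^{-2E},\\
\text{Plummer:}\quad &\psi=\sqrt{1+x^2}, & F&=\tfrac{15}{32\sqrt2}\,E^{-7/2}.
\end{align}
\end{subequations}

We say that an equilibrium has \emph{bandwidth} $\Delta$ if $F_E$ vanishes outside a range ${(1-\Delta)\Omega_+\le\Omega\le\Omega_+}$, with ${\Omega_+\le\Omega_0}$. The polytropes ${F\propto(E_{\mathrm c}-E)_+^{\mu}}$ with ${1\le\mu\le15/2}$ have ${\Delta\le2/3}$. A waterbag whose edge is smoothed over a thin layer has arbitrarily small $\Delta$. Both facts are checked in Appendix~\ref{app:Frequency}.

\section{Long-term evolution}
\label{sec:Evolution}

The BL equation reads ${\partial_tF=-\partial_J\Flux}$, with the flux ${\Flux=AF-\tfrac12D\,\partial_JF}$. The diffusion and friction coefficients are~\cite{Heyvaerts,Chavanis,Roule}
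\begin{subequations}
\label{eq:AD}
\begin{align}
D(J)&=4\pi^2m\sum_{k,k'}k^2\!\int\!\rd J'\,|\psid_{kk'}|^2\,\deltaD(k\Omega-k'\Omega')\,F(J'),\\
A(J)&=2\pi^2m\sum_{k,k'}kk'\!\int\!\rd J'\,|\psid_{kk'}|^2\,\deltaD(k\Omega-k'\Omega')\,\partial_{J'}F(J'),
\end{align}
\end{subequations}
where the dressed couplings $\psid_{kk'}$ are evaluated at ${\omega=k\Omega}$. The energy diffusion coefficient is ${D_{EE}=\Omega^2D}$.

\subsection{Dressed couplings}

To the harmonic ${k\ge1}$ of an orbit we attach the element of ${L^2(\mathbb R)}$
\begin{equation}
\phi_k(y)=\frac{\sqrt{2G}}{\pi k}\,\sin[k\theta(y)]\quad\text{for }|y|<a,
\label{eq:phi}
\end{equation}
extended by zero. At a given ${\omega>0}$, we call \emph{channel} $k$ the harmonic $k$ of the orbit with ${\Omega=\omega/k}$. Its weight $w_k$ is the value on that orbit of
\begin{equation}
w=2\pi^2F_E/\Omega_E\ge0 ,
\end{equation}
and ${w_k=0}$ if there is no such orbit. As shown in Appendix~\ref{app:Response}, the response matrix and the couplings are
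\begin{gather}
\bM(z)=\frac2\pi\int_0^\infty\!\rd\omega\,\frac{\omega\,\bG(\omega)}{\omega^2-z^2},
\qquad
\bG(\omega)=\sum_{k\ge1}w_k\,\phi_k\phi_k^\dagger ,
\label{eq:M}\\
\psid_{kk'}=-\phi_k^\dagger\bN\phi_{k'},
\qquad
\bN=[\bI-\bM(\omega+\ri0)]^{-1}.
\label{eq:psid}
\end{gather}
On the real axis ${\bM=\bR+\ri\bG}$, with $\bR$ self-adjoint and ${\bG\ge0}$. The Landau equation corresponds to ${\bN\to\bI}$.

We assume that ${\int_0^\infty\rd\omega\,\Tr\bG^2}$ is finite. This says that the mean Landau rate defined below is finite, and it holds for the equilibria~\eqref{eq:models}. It guarantees that $\bN$ exists for almost every $\omega$, and pointwise statements are meant in that sense.

\subsection{Unitarity}

We normalize the dressed and bare couplings between channels as
\begin{equation}
T_{kk'}=\sqrt{w_kw_{k'}}\;\phi_k^\dagger\bN\phi_{k'},
\qquad
K_{kk'}=\sqrt{w_kw_{k'}}\;\phi_k^\dagger\phi_{k'} .
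\end{equation}
Let $\bW$ have columns ${\sqrt{w_k}\phi_k}$, so that ${\bG=\bW\bW^\dagger}$ and ${\bT=\bW^\dagger\bN\bW}$. From the definition of $\bN$,
\begin{equation}
\ImP\bN\equiv(\bN-\bN^\dagger)/(2\ri)=\bN\bG\bN^\dagger=\bN^\dagger\bG\bN .
\label{eq:ImN}
\end{equation}
Hence ${\ImP\bT=\bT\bT^\dagger=\bT^\dagger\bT}$, which means that ${\mathbf S=\bI+2\ri\bT}$ is unitary. In particular,
\begin{equation}
\sum_{k'}|T_{kk'}|^2=\ImP T_{kk}\le1,
\qquad
\sum_{k'\neq k}|T_{kk'}|^2\le\tfrac14 .
\label{eq:unitarity}
\end{equation}

Integrating over $J'$ in Eqs.~\eqref{eq:AD}, and adding the equal contributions of ${\pm(k,k')}$, we get
\begin{subequations}
\label{eq:Landauer}
\begin{align}
D_{EE}&=\frac{4m\Omega}{w}\sum_{k,k'\ge1}k\,|T_{kk'}(k\Omega)|^2\,\Theta_{k'},\\
\Omega A&=-\frac{2m\Omega}{w}\sum_{k,k'\ge1}k\,|T_{kk'}(k\Omega)|^2,\\
\Flux&=\frac{m|\Omega_E|}{\pi^2}\sum_{k,k'\ge1}k\,|T_{kk'}(k\Omega)|^2\,(\Theta_{k'}-\Theta_k),
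\end{align}
\end{subequations}
with $\Theta_k$ the temperature of channel $k$. The last line is a Landauer formula: channel $k'$ delivers to channel $k$ the power ${|S_{kk'}|^2\,m(\Theta_{k'}-\Theta_k)\,\rd\omega/2\pi}$.

Equation~\eqref{eq:unitarity} thus caps each harmonic without any knowledge of $\bR$. At thermal equilibrium, for instance, harmonic $k$ adds at most ${4mk\Omega\Theta/w}$ to $D_{EE}$. The Landau coefficients follow from ${T\to K}$ and obey no such cap.

\subsection{Largest speedup}

We measure the overall rate of energy exchange by the friction averaged with the weight $-F_E$,
\begin{equation}
2\pi\!\int\!\rd J\,F_E\,\Omega A\equiv\frac{2m}{\pi}\,\mQ .
\label{eq:defQ}
\end{equation}
At thermal equilibrium ${D_{EE}=-2\Theta\,\Omega A}$, and $\mQ$ gives the mass-averaged diffusion coefficient,
\begin{equation}
\frac{2\pi}{\Mtot}\int\!\rd J\,F\,D_{EE}=\frac{4\Theta^2}{\pi N}\,\mQ .
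\end{equation}
Changing variables from $J$ to ${\omega=k\Omega}$ in each term of Eq.~\eqref{eq:defQ}, we find
\begin{equation}
\QBL=\int_0^\infty\!\rd\omega\,\Phi(\bM),
\qquad
\QL=\int_0^\infty\!\rd\omega\,\Tr\bG^2 ,
\label{eq:Q}
\end{equation}
where ${\Phi(\bM)\equiv\Tr[\bG\bN\bG\bN^\dagger]=\sum_{k,k'}|T_{kk'}|^2}$ and ${\Tr\bG^2=\sum_{k,k'}K_{kk'}^2}$.

Two facts relate these integrals. First, ${\bG\ge0}$ implies (Appendix~\ref{app:Trace})
\begin{equation}
\Phi(\bM)\le\|\bM\|_2^2=\Tr\bR^2+\Tr\bG^2 ,
\label{eq:trace}
\end{equation}
with ${\|\cdot\|_2}$ the Hilbert--Schmidt norm. Second, $\bR$ is the Hilbert transform of $\bG$, and ${\bM(-\omega)}$ is the complex conjugate of ${\bM(\omega)}$. Plancherel's theorem therefore gives
\begin{equation}
\int_0^\infty\!\rd\omega\,\Tr\bR^2=\int_0^\infty\!\rd\omega\,\Tr\bG^2 .
\label{eq:Plancherel}
\end{equation}
We obtain our first main result: \emph{every decreasing equilibrium satisfies}
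\begin{equation}
\QBL\le2\,\QL .
\label{eq:two}
\end{equation}
The argument is not specific to ${1D}$ gravity. It applies to any integrable system with ${F=F(E)}$ decreasing and an attractive interaction ${U=-\sum_p\psi^{(p)}(\mathbf x)\psi^{(p)}(\mathbf x')}$, in any dimension. Within that class the constant $2$ cannot be lowered, even for stable equilibria (Appendix~\ref{app:Sharp}).

\subsection{Slowdown in ${1D}$ gravity}

The size of the bare couplings is set by that of the ${(1,1)}$ resonance,
\begin{equation}
\kappa(\Omega)\equiv K_{11}(\Omega)=4G\,n_1\frac{F_E}{\Omega_E},
\qquad
n_k\equiv\int_{-a}^a\!\rd y\,\sin^2[k\theta(y)] .
\label{eq:kappa}
\end{equation}
We measure its size in the outskirts by
\begin{equation}
h=\sup_{\Omega<\Omega_0/3}\kappa(\Omega)\,\Omega_0/\Omega .
\end{equation}
Our second main result is that \emph{decreasing equilibria of ${1D}$ gravity satisfy}
\begin{subequations}
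\label{eq:main}
\begin{align}
\QBL/\QL&\le0.59+0.07\,h &&\text{in all cases},\label{eq:mainA}\\
\QBL/\QL&\le\min\{\tfrac12,\,2\Delta\} &&\text{for a bandwidth }\Delta\le\tfrac23,\label{eq:mainB}\\
\QBL/\QL&<\tfrac12 &&\text{for the thermal equilibrium},\label{eq:mainC}\\
\QBL/\QL&<0.58 &&\text{for the Plummer equilibrium}.\label{eq:mainD}
\end{align}
\end{subequations}
The proof occupies Appendices~\ref{app:Orbits} and~\ref{app:Dressed}.

\section{Discussion}
\label{sec:Discussion}

\subsection{Origin of the slowdown}

In an isolated slab, the same mass sets both the orbital frequencies and the couplings. Poisson's equation at the center then imposes (Appendix~\ref{app:Landau})
\begin{equation}
\int_0^{\Omega_0}\!\rd\Omega\,\Omega\,\kappa(\Omega)\ge\gamma\,\Omega_0^2,
\qquad
\gamma=\frac\pi4+\frac1\pi\simeq1.1037 .
\label{eq:Poisson}
\end{equation}
Hence ${\sup\kappa\ge2\gamma>2.2}$, whereas ${|T_{11}|\le1}$. The Landau approximation therefore violates unitarity in \emph{every} decreasing equilibrium.

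On a given orbit, dressing divides the ${(1,1)}$ part of the diffusion coefficient by at least $\kappa^2$. In Appendix~\ref{app:Examples} we show that
\begin{equation}
\kappa^2>32\quad(\text{thermal},\ a=1),
\qquad
\kappa^2>28\quad(\text{Plummer},\ a=1/\sqrt3).
\label{eq:local}
\end{equation}
The same resonance supplies, on every orbit, at least $88\%$ of the Landau diffusion due to resonances with ${k=k'}$ (Appendix~\ref{app:Landau}). The dominance and the damping of the ${(1,1)}$ resonance seen in~\cite{Roule} thus have a common cause, namely that its bare coupling is large.

Equations~\eqref{eq:mainC} and~\eqref{eq:mainD} do not reach the measured factor of about $10$. The following estimate, which is not a proof, suggests where that number comes from. For nearly harmonic orbits ${n_k=4k^2a/(4k^2-1)}$, and the ${(k,k)}$ Landau terms are in the proportions ${9k/(4k^2-1)^2}$. These add up to ${9/8}$, so removing the first one leaves one ninth of the total.

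\subsection{Role of free energy}

Equations~\eqref{eq:unitarity} and~\eqref{eq:two} hold however close the system is to an instability. A weakly damped mode makes $\bN$ large, but it cannot make $|T_{kk'}|$ exceed one. These limits can only be evaded if $\bG$ fails to be positive, which requires that $F$ not be a decreasing function of energy alone. This gives a precise role to the rotation, anisotropy and bumps on tail invoked in~\cite{Roule}. The rotating discs of~\cite{Discs}, in particular, lie outside our hypotheses. Note that Eq.~\eqref{eq:two} concerns a mean rate. It does not limit the ratio of BL to Landau diffusion on one orbit, nor the ratio of the net fluxes.

\section{Conclusions}
\label{sec:Conclusions}

For decreasing equilibria, the BL equation describes unitary scattering between resonant orbits, and the Landau equation is its Born approximation. Collective effects can then at most double the mean rate of energy exchange. In ${1D}$ gravity, self-consistency pushes the dominant bare coupling beyond the unitarity limit. As a result, collective effects lower the mean rate whenever ${h\le5}$, by a factor that is unbounded over this class.

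It remains open whether the condition on $h$ can be removed, and whether the full diffusion coefficient admits a similar bound orbit by orbit. Approaching the measured factor would require finer control of the harmonics ${k\ge2}$, for which we allowed the worst case of Eq.~\eqref{eq:two}.

\appendix

\section{Linear response}

\subsection{Response matrix}
\label{app:Response}

With ${\psi^{(y)}(x)=\sqrt{G/2}\,\mathrm{sgn}(y-x)}$, the interaction is exactly
\begin{equation}
G|x-x'|=\int\!\rd y\,\big[\tfrac12G-\psi^{(y)}(x)\,\psi^{(y)}(x')\big].
\end{equation}
The constant does not affect harmonics ${k\ne0}$. The transform ${\pi^{-1}\!\int_0^\pi\rd\theta\,\psi^{(y)}(x[\theta])\cos k\theta}$ equals ${\phi_{|k|}(y)}$, so the bare couplings are ${-\phi_{|k|}^\dagger\phi_{|k'|}}$. The $\psi^{(y)}$ thus serve as basis elements with a continuous label, and no periodization is needed. The standard expressions~\cite{Heyvaerts,Chavanis,Roule} give Eq.~\eqref{eq:psid}, with
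\begin{equation}
\bM(z)=2\pi\sum_{k\neq0}\int\!\rd J\,\frac{k\,\partial_JF}{z-k\Omega}\,\phi_{|k|}\phi_{|k|}^\dagger .
\end{equation}
Pairing ${\pm k}$ and setting ${\omega=k\Omega}$ yields Eq.~\eqref{eq:M}.

Since ${\QL<\infty}$, ${\bM(z)}$ is the Cauchy transform of a square-integrable function with values in the Hilbert--Schmidt operators. It therefore has nontangential limits in that norm almost everywhere on the real axis. The regularized determinant ${\det_2[\bI-\bM(z)]}$ is continuous in that norm, analytic for ${\ImP z>0}$, and tends to $1$ as ${z\to\ri\infty}$~\cite{Simon}. By the Luzin--Privalov theorem~\cite{Koosis}, a nonzero analytic function cannot have vanishing nontangential limits on a set of positive measure. Hence $\bN$ exists for almost every $\omega$.

\subsection{Trace inequality}
\label{app:Trace}

Equation~\eqref{eq:trace} is a bound of the Sobolev--Yafaev type~\cite{SobolevYafaev,Yafaev}. We prove it directly because its constant matters. First let the dimension be finite and ${\bG>0}$, so that ${\bI-\bM}$ and all its compressions are invertible. By Eq.~\eqref{eq:ImN}, ${\Phi=\ImP\Tr[\bG\bN]}$. We argue by induction on the dimension, with two cases.

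(i) Suppose that ${\bH=\bI-\bR>0}$. Let ${t_j>0}$ be the eigenvalues of ${\bH^{-1/2}\bG\bH^{-1/2}}$. Then ${\Phi=\sum_jt_j^2/(1+t_j^2)}$. In the corresponding eigenbasis, ${\Tr\bG^2=\sum_{i,j}t_it_j|H_{ij}|^2}$. Keeping only diagonal terms and minimizing over each $H_{jj}$,
\begin{equation}
\|\bM\|_2^2\ge\sum_j\big[(1-H_{jj})^2+t_j^2H_{jj}^2\big]\ge\sum_j\frac{t_j^2}{1+t_j^2}=\Phi .
\end{equation}

(ii) Otherwise, some unit vector $e$ has ${e^\dagger\bR e\ge1}$. The compression $\bM_\perp$ of $\bM$ to $e^\perp$ then satisfies ${\|\bM_\perp\|_2^2\le\|\bM\|_2^2-1}$. With ${\nu=e^\dagger\bN e}$, the inverse of ${\bI-\bM_\perp}$ on $e^\perp$, extended by zero, is ${\bN-\bN ee^\dagger\bN/\nu}$. Using Eq.~\eqref{eq:ImN},
\begin{equation}
\Phi(\bM)-\Phi(\bM_\perp)=\ImP\frac{e^\dagger\bN\bG\bN e}{\nu}
\le\frac{\|\bG^{1/2}\bN^\dagger e\|\,\|\bG^{1/2}\bN e\|}{|\nu|}
=\frac{\ImP\nu}{|\nu|}\le1 .
\end{equation}
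The induction hypothesis for $\bM_\perp$ closes this case.

In general, we apply this to ${\mathbf P_n(\bM+\ri\bI/n)\mathbf P_n}$, where $\mathbf P_n$ projects on the first $n$ vectors of an orthonormal basis. These operators converge to $\bM$ in Hilbert--Schmidt norm, and $\Phi$ is continuous in that norm wherever ${\bI-\bM}$ is invertible.

\subsection{Other systems and optimality}
\label{app:Sharp}

In dimension $d$, take real basis elements and let $\phi_{\mathbf k}$ have components ${\psi^{(p)*}_{\mathbf k}(\mathbf J)}$. On resonance ${\mathbf k\cdot\partial_{\mathbf J}F=\omega F_E}$. Hence ${\bM(z)=\pi^{-1}\!\int_{\mathbb R}\rd\omega\,\bG/(\omega-z)}$, with
\begin{equation}
\bG(\omega)=\pi(2\pi)^d\,\omega\sum_{\mathbf k}\int\!\rd\mathbf J\,|F_E|\,\deltaD(\omega-\mathbf k\cdot\bm\Omega)\,\phi_{\mathbf k}\phi_{\mathbf k}^\dagger ,
\end{equation}
which is nonnegative for ${\omega>0}$. The BL friction obeys ${\bm\Omega\cdot\mathbf A=-m\sum_{\mathbf k}\omega\,\phi_{\mathbf k}^\dagger\bN\bG\bN^\dagger\phi_{\mathbf k}}$, with ${\omega=\mathbf k\cdot\bm\Omega}$. Integrating against ${(2\pi)^dF_E\,\rd\mathbf J}$ gives Eq.~\eqref{eq:Q} again, and Eq.~\eqref{eq:two} follows as before.

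For optimality, consider the homogeneous HMF model, ${U=-\cos(\theta-\theta')}$ and ${E=v^2/2}$, with
\begin{equation}
\pi^2|F_E|=\mu\,e^{-\eta v^2}/(1+v^2),\qquad0<\mu<1,\quad\eta>0 .
\end{equation}
Here $\bG$ is the ${2\times2}$ identity times ${\mu\omega e^{-\eta\omega^2}/(1+\omega^2)}$. The equilibrium is stable, because ${\bM(0)<\bI}$. As ${\eta\to0}$, $\bM$ converges in $L^2$ to ${\ri\mu\bI/(\omega+\ri)}$, for which
\begin{equation}
\QL=\frac{\pi\mu^2}{2},
\qquad
\QBL=\int_0^\infty\!\frac{2\mu^2\omega^2\,\rd\omega}{(\omega^2+1)[\omega^2+(1-\mu)^2]}=\frac{\pi\mu^2}{2-\mu}.
\end{equation}
By Fatou's lemma, ${\liminf_{\eta\to0}\QBL/\QL\ge2/(2-\mu)}$. This tends to $2$ as ${\mu\to1}$.

\section{Orbits and bare couplings}
\label{app:Orbits}

\subsection{Frequency profile}
\label{app:Frequency}

The density ${\int\rd v\,F(\psi+v^2/2)}$ decreases strictly with $\psi$ as long as it is positive. Hence $\psi'$ is nondecreasing and concave for ${x>0}$. Let ${u=\psi(x)-\psi(0)}$ and ${g(u)=\sqrt{2u}/\psi'(x)}$. The period integral becomes
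\begin{equation}
\tau(\eps)\equiv\frac1\Omega=\langle g(\eps s)\rangle,
\qquad
\langle f\rangle\equiv\frac1\pi\int_0^1\!\frac{f(s)\,\rd s}{\sqrt{s(1-s)}},
\label{eq:tau}
\end{equation}
where ${\langle s\rangle=1/2}$ and ${\langle s^2\rangle=3/8}$. Now ${g^{-2}=u^{-1}\!\int_0^u\psi''\,\rd u}$ is the running mean of a decreasing function. Thus ${g'>0}$ and ${\Omega_E<0}$, as in~\cite{HRS}. Since $\psi'$ is bounded, ${\Omega\to0}$ at large energy. Since ${g/\sqrt u}$ is nonincreasing,
\begin{equation}
v_0\,\Omega\ \text{ is a nondecreasing function of }\eps .
\label{eq:mono}
\end{equation}

For a polytrope ${\rho\propto(E_{\mathrm c}-\psi)^{\mu+1/2}}$, so ${g^{-2}\ge\Omega_0^2/(\mu+\frac32)}$ on the support. This gives ${\Delta\le2/3}$ for ${\mu\le15/2}$. If $F_E$ is supported in ${\eps_1\le\eps\le\eps_2}$, Eq.~\eqref{eq:mono} gives ${\Delta\le1-\sqrt{\eps_1/\eps_2}}$, which covers smoothed waterbags.

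\subsection{Overlap integrals}

Every orbit of a decreasing equilibrium satisfies
\begin{equation}
n_1\ge\tfrac43a,
\qquad
n_k\le a\Big(1+\frac1{2k^2}\Big),
\qquad
n_1\ge\gamma\,\frac{v_0}{\Omega}.
\label{eq:shape}
\end{equation}

(i) On ${[0,\pi/2]}$, the function ${r(\theta)=-x(\theta)}$ obeys ${r''=-qr}$, where ${q=\psi'(r)/(\Omega^2r)}$ is nondecreasing in $\theta$. The Wronskian ${Z=r'\cos\theta+r\sin\theta}$ vanishes at both ends, and ${Z'=(1-q)\,r\cos\theta}$ can only change sign from positive to negative. Therefore ${q(0)\le1}$ and ${Z\ge0}$. The second fact gives ${r\ge a\cos\theta}$, that is, ${\sin^2\theta(y)\ge1-y^2/a^2}$. Integrating over $y$ proves the first bound.

(ii) Write ${n_k=a-\frac12\int_0^\pi\rd\theta\,x'\cos2k\theta}$. Two integrations by parts give
\begin{equation}
n_k=a+\frac1{4k^2}\int_0^\pi\!\rd\theta\,(-x''')\sin^2k\theta .
\end{equation}
Here ${-x'''=\psi''x'/\Omega^2\ge0}$ has integral ${2a\,q(0)\le2a}$. This proves the second bound.

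(iii) Since ${x'''\le0}$, $x'$ is concave on ${[0,\pi]}$, so ${x'\ge2\theta v_0/(\pi\Omega)}$ on ${[0,\pi/2]}$. Inserting this in ${n_1=2\int_0^{\pi/2}\rd\theta\,x'\sin^2\theta}$ proves the third bound.

Next take two channels ${k<k'}$ at the same $\omega$, and mark the outer orbit with a tilde. Their overlap ${c=\int_{-a}^a\rd y\,\sin k\theta\,\sin k'\tilde\theta}$ vanishes by parity unless ${k'=k+2j}$ with ${j\ge1}$. We have ${k\theta=k\pi/2+\omega t}$, where ${t(y)=\int_0^y\rd x/v}$, and likewise for the outer orbit. Hence
\begin{equation}
|c|\le\sum_\pm\Big|\int_0^a\!\rd y\,\cos\varphi_\pm\Big|,
\qquad
\varphi_\pm=\omega\,(t\pm\tilde t\,).
\end{equation}
Both phases vanish at ${y=0}$. They are increasing and convex, since ${v<\tilde v}$ and ${\varphi_\pm''=\omega\psi'(v^{-3}\pm\tilde v^{-3})}$. By the second mean value theorem, each integral is at most ${1/\varphi_\pm'(0)}$ in modulus. Therefore
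\begin{equation}
|c|\le\frac{2v_0}{\omega\,(1-\varrho^2)},
\qquad
\varrho=\frac{v_0}{\tilde v_0}\le\frac k{k'},
\end{equation}
where the last inequality is Eq.~\eqref{eq:mono}. With the third bound of Eq.~\eqref{eq:shape},
\begin{equation}
\frac{c^2}{n_1\tilde n_1}\le\frac{4\varrho}{\gamma^2kk'(1-\varrho^2)^2}\le\frac{k'^2}{4\gamma^2j^2(k+j)^2}.
\label{eq:overlap}
\end{equation}

\subsection{Landau rate}
\label{app:Landau}

An integration by parts gives ${\Omega_0^2=2G\rho(0)=4G\!\int\!\rd E\,v_0|F_E|}$. On the other hand, Eq.~\eqref{eq:kappa} gives ${\int\rd\Omega\,\Omega\kappa=4G\!\int\!\rd E\,n_1\Omega|F_E|}$. The third bound of Eq.~\eqref{eq:shape} then proves Eq.~\eqref{eq:Poisson}.

Define
\begin{equation}
\mQ_1=\int_0^{\Omega_0}\!\rd\Omega\,\kappa^2,
\qquad
\mQ_{>p}=\sum_{k,k'>p}\int_0^\infty\!\rd\omega\,K_{kk'}^2 ,
\end{equation}
so that ${\QL\ge\mQ_1+\mQ_{>1}}$. The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:Poisson} gives
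\begin{equation}
\mQ_1\ge3\gamma^2\Omega_0,
\qquad\text{and, for a bandwidth }\Delta,\qquad
\mQ_1\ge\frac{3\gamma^2\Omega_+}{1-(1-\Delta)^3}\ge\frac{\gamma^2\Omega_+}{\Delta}.
\label{eq:Q1}
\end{equation}

Set ${\kappa=0}$ above $\Omega_0$. By Eqs.~\eqref{eq:kappa} and~\eqref{eq:overlap}, the other couplings obey
\begin{equation}
K_{kk}(\omega)=\frac{n_k}{n_1}\frac{\kappa(\omega/k)}{k^2},
\qquad
K_{kk'}^2(\omega)\le\frac{\kappa(\omega/k)\,\kappa(\omega/k')}{4\gamma^2k^2j^2(k+j)^2}\quad(k'=k+2j).
\label{eq:Kkk}
\end{equation}
We integrate over $\omega$, using Eq.~\eqref{eq:shape} and ${\int\rd\omega\,\kappa(\omega/k)\kappa(\omega/k')\le\sqrt{kk'}\,\mQ_1}$. This gives
\begin{equation}
\frac{\mQ_{>p}}{\mQ_1}\le\frac9{16}\sum_{k>p}\frac1{k^3}\Big(1+\frac1{2k^2}\Big)^2
+\frac1{2\gamma^2}\sum_{k>p}\sum_{j\ge1}\frac{\sqrt{k(k+2j)}}{k^2j^2(k+j)^2}.
\label{eq:tail}
\end{equation}

For ${p=1}$, the first term equals ${\frac9{16}[\zeta(3)+\zeta(5)+\frac14\zeta(7)-\frac94]<0.1357}$. By Eq.~\eqref{eq:Landauer}, it also bounds on each orbit the ratio of all ${(k,k)}$ Landau diffusion terms with ${k\ge2}$ to the ${(1,1)}$ term. This is the $88\%$ quoted in Sec.~\ref{sec:Discussion}.

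In the double sum we use ${\sqrt{k(k+2j)}\le k+j}$. With $H_k$ the harmonic numbers and Euler's sum ${\sum_{k\ge1}H_k/k^4=3\zeta(5)-\zeta(2)\zeta(3)}$,
\begin{equation}
\sum_{k\ge2}\sum_{j\ge1}\frac1{k^2j^2(k+j)}=\sum_{k\ge2}\Big[\frac{\zeta(2)}{k^3}-\frac{H_k}{k^4}\Big]<0.1989 .
\end{equation}
Keeping the term ${(k,j)=(2,1)}$ exact lowers this by ${1/12-\sqrt8/36>0.0047}$. Since ${1/(2\gamma^2)<0.4105}$, the second term of Eq.~\eqref{eq:tail} is below $0.0798$ for ${p=1}$.

For general ${p\ge1}$, each $k$ contributes at most ${[\frac9{16}(\frac98)^2+\zeta(2)/(2\gamma^2)]/k^3<1.4/k^3}$, and ${\sum_{k>p}k^{-3}\le1/[2p(p+1)]}$. Altogether,
\begin{equation}
\mQ_{>1}\le0.216\,\mQ_1,
\qquad
\mQ_{>p}\le\frac{0.7}{p(p+1)}\,\mQ_1 .
\label{eq:Qtail}
\end{equation}
By the triangle inequality for $\bG$, it follows that $\QL$ is finite whenever $\kappa$ is bounded.

\section{Dressed rate}
\label{app:Dressed}

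\subsection{High frequencies}

The functions $\phi_k$ with odd and with even $k$ have opposite parities. Hence $\bM$ splits into two blocks, which we name after the parity of $k$, and $\Phi$ is the sum of their contributions.

In one block, write ${\bM=\bM_{\le p}+\bM_{>p}}$ according to the harmonics kept in Eq.~\eqref{eq:M}. Let $\omega$ exceed all frequencies at which a channel ${k\le p}$ of that block has nonzero weight. By Eq.~\eqref{eq:M}, $\bM_{\le p}$ is then self-adjoint and nonpositive, so ${\bB=(\bI-\bM_{\le p})^{-1/2}}$ has norm at most one. From ${\bB(\bI-\bM)\bB=\bI-\bB\bM_{>p}\bB}$ and the cyclicity of the trace, ${\Phi(\bM)=\Phi(\bB\bM_{>p}\bB)}$. Equation~\eqref{eq:trace} then gives
\begin{equation}
\Phi(\bM)\le\|\bM_{>p}\|_2^2 .
\end{equation}
Equation~\eqref{eq:Plancherel} also holds for $\bM_{>p}$. Summed over both blocks, these high frequencies therefore contribute at most ${2\mQ_{>p}}$ to $\QBL$.

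For ${p=1}$, the only frequencies left are the low ones of the odd block. If they contribute at most ${b\,\mQ_1}$, then
\begin{equation}
\frac{\QBL}{\QL}\le\frac{b+0.432}{1.216}.
\label{eq:ratio}
\end{equation}
Indeed, the ratio is at most ${(b+2X)/(1+X)}$ with ${X=\mQ_{>1}/\mQ_1\le0.216}$, and this is nondecreasing in $X$ for ${b\le2}$. For ${b>2}$, Eq.~\eqref{eq:ratio} follows from Eq.~\eqref{eq:two}.

\subsection{Finite bandwidth}

Suppose that ${\Delta\le2/(p+2)}$. In each block, let ${p'\in\{p-1,p\}}$ have the parity of that block. Frequencies above ${p'\Omega_+}$ were treated above. Below ${p'\Omega_+}$, the channels ${k\ge p'+2}$ have zero weight, since ${\omega/k<p\,\Omega_+/(p+2)\le(1-\Delta)\Omega_+}$. A channel ${k\le p}$ has nonzero weight on a set of measure at most ${k\Delta\,\Omega_+}$, and it adds at most $1$ to $\Phi$ by Eq.~\eqref{eq:unitarity}. With ${P=p(p+1)}$, we conclude that
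\begin{equation}
\QBL\le\tfrac12P\Delta\,\Omega_++2\,\mQ_{>p}.
\end{equation}

For ${\Delta\le2/3}$ we may take ${p=1}$. Equation~\eqref{eq:Q1} gives ${b\le\frac23\cdot\frac{26}{27}/(3\gamma^2)<0.176}$, so the ratio~\eqref{eq:ratio} is below ${1/2}$.

We may also take the smallest $p$ with ${P\Delta\ge1}$. This is allowed, because ${p\ge2}$ implies ${\Delta<1/[p(p-1)]\le2/(p+2)}$. Moreover ${P\Delta\le3}$. Equations~\eqref{eq:Q1} and~\eqref{eq:Qtail} give
\begin{equation}
\frac{\QBL}{\QL}\le\Delta\Big[0.42\,P\Delta+\frac{1.4}{P\Delta}\Big]\le2\Delta .
\end{equation}
This proves Eq.~\eqref{eq:mainB}.

\subsection{Arbitrary bandwidth}

Here ${p=1}$, and all operators are restricted to the odd block. For ${\omega<\Omega_0}$, the channels ${k\ge3}$ lie at ${\Omega<\Omega_0/3}$. We bound the first channel by unitarity, and the others by ${\ImP T_{kk}\le K_{kk}\Tr\ImP\bN}$. Equations~\eqref{eq:shape} and~\eqref{eq:Kkk} give
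\begin{equation}
\Phi\le1+0.0411\,h\,\frac{\omega}{\Omega_0}\,\Tr\ImP\bN ,
\label{eq:low}
\end{equation}
because ${n_k/n_1\le19/24}$ for ${k\ge3}$ and ${\frac{19}{24}[\frac78\zeta(3)-1]<0.0411}$.

We control the last factor with a sum rule. Using ${n_k\le n_1}$ and ${\sum_{k\,\mathrm{odd}}(k^2+\beta^2)^{-1}\le\pi/(4\beta)}$, we have at an imaginary frequency
\begin{equation}
\Tr\bM(\ri\sigma)\le\frac2\pi\int\!\rd\Omega\,\kappa\sum_{k\,\mathrm{odd}}\frac{\Omega}{k^2\Omega^2+\sigma^2}
\le\frac1{2\sigma}\int\!\rd\Omega\,\kappa\le\frac{\sqrt{\Omega_0\mQ_1}}{2\sigma}.
\end{equation}
We choose ${\sigma^2=\Omega_0\mQ_1}$. Then ${\bM(\ri\sigma)\ge0}$ has trace at most ${1/2}$, so ${\Tr[\bN(\ri\sigma)-\bI]\le1}$.

Now view $\bM$ as a function of ${\lambda=z^2}$. For ${\ImP\lambda>0}$, Eq.~\eqref{eq:M} shows that ${\ImP\bM\ge0}$, and that ${f^\dagger(\ImP\bM)f=0}$ forces ${\bM f=0}$. Since $\bM$ is compact, ${\bI-\bM}$ is invertible there. For any vector $f$, the function ${f^\dagger(\bN-\bI)f}$ thus has a nonnegative imaginary part in the upper half-plane. It is also real and analytic on ${\lambda\le-\sigma^2}$, and it vanishes as ${\lambda\to-\infty}$. By the Herglotz representation theorem, it is the Stieltjes transform of a positive measure on ${(-\sigma^2,\infty)}$, whose absolutely continuous part has density ${f^\dagger(\ImP\bN)f/\pi}$. We evaluate it at ${\lambda=-\sigma^2}$, keep only that part, and sum over an orthonormal basis:
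\begin{equation}
\frac2\pi\int_0^{\Omega_0}\!\rd\omega\,\frac{\omega\,\Tr\ImP\bN}{\omega^2+\sigma^2}\le\Tr[\bN(\ri\sigma)-\bI]\le1 .
\end{equation}
Inserting this in Eq.~\eqref{eq:low},
\begin{equation}
\int_0^{\Omega_0}\!\rd\omega\,\Phi\le\Omega_0+0.065\,h\,(\Omega_0+\mQ_1).
\end{equation}
By Eq.~\eqref{eq:Q1}, ${\Omega_0/\mQ_1<0.274}$. Hence Eq.~\eqref{eq:ratio} holds with
\begin{equation}
b=\Omega_0/\mQ_1+0.083\,h ,
\label{eq:b}
\end{equation}
and Eq.~\eqref{eq:mainA} follows.

\subsection{Thermal and Plummer equilibria}
\label{app:Examples}

In the units of Eq.~\eqref{eq:models}, ${\Omega_0=1}$ and
\begin{equation}
\kappa=4n_1|F_E|\frac{\tau^2}{\tau'},
\qquad
\mQ_1\ge\frac{256}9\int_0^\infty\!\rd\eps\,a^2F_E^2\,\frac{\tau^2}{\tau'} .
\label{eq:explicit}
\end{equation}
The thermal model has ${g^2=u+u\coth u}$, and the Plummer model has ${g^2=(1+u)^2/(1+u/2)}$. Both satisfy ${1+u\le g^2\le1+2u}$. By concavity of the square root, Eq.~\eqref{eq:tau} gives ${\frac12(1+\sqrt{1+\eps})\le\tau\le\sqrt{1+\eps}}$, and thus
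\begin{equation}
\sqrt{1+\eps}\le\tau^2\le1+\eps .
\end{equation}
In particular, ${\Omega<1/3}$ requires ${\eps>8}$. In both models we also have ${n_1\le\frac32a\le\frac32(1+\eps)}$.

(i) \emph{Thermal equilibrium.} Here ${\eps=\ln\cosh a}$ and ${|F_E|=e^{-2\eps}/\sqrt\pi}$. The partial fraction expansion of $\coth$ gives ${1\le(g^2)'\le1+2u/3}$. Hence
\begin{equation}
\frac1{2\sqrt{1+2u}}\le g'\le\frac{1+2u/3}{2\sqrt{1+u}}\le\frac12\Big(1+\frac u5\Big),
\qquad
\frac1{4\sqrt{1+2\eps}}\le\tau'\le\frac14\Big(1+\frac{3\eps}{20}\Big).
\end{equation}
The lower bound gives ${\kappa\tau\le20(1+\eps)^3e^{-2\eps}}$, so $\kappa$ is bounded and ${h<0.002}$. The upper bound, together with ${\sqrt{1+\eps}\ge1+\eps/2-\eps^2/8}$, gives
\begin{equation}
\frac{\tau^2}{\tau'}\ge\frac{4\sqrt{1+\eps}}{1+3\eps/20}\ge4\Big(1+\frac{7\eps}{20}-\frac{\eps^2}5\Big).
\end{equation}
At ${a=1}$, the first of these inequalities yields ${\kappa>5.68}$, as stated in Eq.~\eqref{eq:local}.

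We also need ${a^2\ge2\eps+\frac23\eps^2}$. As a function of $a$, the difference has derivative ${2f_1\tanh a}$, with ${f_1=a\coth a-1-\frac23\eps}$. In turn ${f_1'=f_2/\sinh^2a}$, with ${f_2=\sinh a\cosh a-a-\frac23\sinh^3a/\cosh a}$. Finally ${f_2'=\frac23\sinh^4a/\cosh^2a\ge0}$. The difference, $f_1$ and $f_2$ all vanish at ${a=0}$, which proves the inequality. Equation~\eqref{eq:explicit} now gives
\begin{equation}
\mQ_1\ge\frac{1024}{9\pi}\int_0^\infty\!\rd\eps\,e^{-4\eps}\Big(2\eps+\frac{2\eps^2}3\Big)\Big(1+\frac{7\eps}{20}-\frac{\eps^2}5\Big)
=\frac{1024}{9\pi}\Big(\frac18+\frac{41}{960}-\frac9{1280}\Big)>5.8 .
\end{equation}
Thus ${b<0.173}$ in Eq.~\eqref{eq:b}, and Eq.~\eqref{eq:ratio} proves Eq.~\eqref{eq:mainC}.

(ii) \emph{Plummer equilibrium.} Here ${E=1+\eps=\sqrt{1+a^2}}$ and ${|F_E|=\frac{105}{64\sqrt2}E^{-9/2}}$. The derivative ${g'=\frac14(3+u)(1+u/2)^{-3/2}}$ decreases from ${3/4}$ and is at least ${1/\sqrt{2(1+u)}}$. Hence ${1/(2\sqrt{2E})\le\tau'\le3/8}$.

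The lower bound gives ${\kappa\tau\le\frac{315}{16}E^{-3/2}}$, so $\kappa$ is bounded and ${h<0.73}$. The upper bound gives
\begin{equation}
\kappa\ge\frac{35\sqrt2}3\,\frac a{(1+a^2)^2},
\qquad
\mQ_1\ge\frac{1225}{12}\int_1^\infty\!\rd E\,(E^2-1)E^{-17/2}=\frac{490}{99}.
\end{equation}
The first inequality completes Eq.~\eqref{eq:local}. The second gives ${b<0.263}$, and Eq.~\eqref{eq:ratio} proves Eq.~\eqref{eq:mainD}.

\end{document}
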